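\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\br}[1]{\bigl\langle #1\bigr\rangle}
\allowdisplaybreaks[1]

\begin{document}

\title[Multiparameter Bailey pairs by cancellation]
{Identities of the Rogers-Ramanujan-Slater Type\\ from One Cancellation Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Sills' theorem on the standard, Euler, and
Jackson-Slater multiparameter Bailey pairs, including the two-variable
identities, the $q$-difference equations, and the product formulas.
The three families are treated together, and the only result quoted is
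Jacobi's triple product identity. The same device evaluates the sixteen
Bailey pairs in Sills' table of Slater's identities.
\end{abstract}

\keywords{Rogers-Ramanujan identities; Bailey pairs; $q$-difference equations}
\subjclass[2020]{11P84, 11B65, 33D15, 39A13}
\maketitle

\section{Introduction}
Throughout, $0<|q|<1$, and for $0\leqq n\leqq\infty$ we write
\[
 (A;q)_n:=\prod_{0\leqq l<n}(1-Aq^l),\qquad
 (A_1,\dots,A_r;q)_n:=(A_1;q)_n\cdots(A_r;q)_n .
\]

The three identities
\begin{gather*}
 \sum_{n\geqq0}\frac{q^{n^2}}{(q;q)_n}
   =\frac{(q^2,q^3,q^5;q^5)_\infty}{(q;q)_\infty},\qquad
 \sum_{n\geqq0}\frac{q^{n^2}}{(q^2;q^2)_n}
   =\frac{(q^2,q^2,q^4;q^4)_\infty}{(q;q)_\infty},\\
 \sum_{n\geqq0}\frac{q^{2n^2}}{(q;q)_{2n}}
   =\frac{(-q^3,-q^5,q^8;q^8)_\infty}{(q^2;q^2)_\infty}
\end{gather*}
go back to Rogers~\cite{Rogers}, Euler, and Jackson~\cite{Jackson}
respectively. Using the method of Bailey~\cite{Bailey},
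Slater~\cite{Slater} collected 130 results of this kind.
Sills~\cite{Sills} placed each of the three above in a family of Bailey
pairs with parameters $(d,e,k)$, and traced more than half of Slater's
list to these families. His main theorem says that the series formed from
each pair belongs to a family of functions which satisfy a system of
$q$-difference equations and become infinite products at $x=1$.
It is stated in installments in~\cite{Sills} (the four theorems of \S3.3,
the theorem of \S4, and the lemma of \S5), and appears in full as
Theorem~\ref{main} below.

The proof in~\cite{Sills}, which is the only one I know for general
$(d,e,k)$, starts from a limiting case of Bailey's lemma. It then makes
three separate comparisons with Andrews' series $H_{k,i}$ and $J_{k,i}$, and
quotes four functional relations and a product evaluation for those
series from~\cite{AndrewsDiff,AndrewsTop}.

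Here all the functional relations, for all three families, are read off
from one short lemma. The idea is to remove the parameters before
calculating. The weight in Andrews' series is a product of ratios of values
of a single function $g$, and the index $i$ may be replaced by a
function $f$. The $q$-difference equations then become
formula~\eqref{C}, whose proof does not depend on what $f$ and $g$ are and
so has no exponents to track. It uses only a rule for cancelling a factor
of $(z;p)_n/(p;p)_n$. The required case of Bailey's lemma follows from the same rule.

The raw materials are old. Cancelling a factor and shifting the index is the
device of Rogers and Ramanujan~\cite{RR} and of Andrews~\cite{AndrewsDiff},
who also allows several parameters in the weight. The closest approach to
the present one is that of Kur\c{s}ung\"oz~\cite{Kursungoz}, who builds
such series term by term from two sequences independent of $i$.
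Our rule is a form of summation by parts, used systematically for
$q$-series by Chu~\cite{Chu} and by Chen, Chen, and Gu~\cite{CCG}; see also Guo
and Zeng~\cite{GZ}. That the weak form of Bailey's lemma needs only a sum of
Cauchy is well known; compare Bressoud~\cite{Bressoud}. What is offered here
is the parameter-free Lemma~\ref{key} and the resulting common proof.

Although no further work is needed for the theorem, the same tools also
supply explicit sum sides. As an illustration we recover the three
identities singled out in the introduction of~\cite{Sills}:
\begin{align}
 \sum_{n,r\geqq0}\frac{q^{n^2+2nr+2r^2}(-q;q^2)_r}{(q;q)_{2r}(q;q)_n}
  &=\frac{(q^{10},q^{10},q^{20};q^{20})_\infty}{(q;q)_\infty},\label{ex1}\\
 \sum_{n,r\geqq0}\frac{q^{4n^2+8nr+8r^2}(-q;q^2)_{2r}}{(q^4;q^4)_{2r}(q^4;q^4)_n}
  &=\frac{(-q^9,-q^{11},q^{20};q^{20})_\infty}{(q^4;q^4)_\infty},\label{ex2}\\
 \sum_{n,r\geqq0}\frac{q^{2n^2+4nr+3r^2}(-q;q^2)_r}
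   {(-q;q)_{2n+2r}(q;q)_{2r}(q^2;q^2)_n}
  &=\frac{(q^{14},q^{14},q^{28};q^{28})_\infty}{(q^2;q^2)_\infty}.\label{ex3}
\end{align}

The cancellation rule is given in \S\ref{Background}, and the definitions
and key lemma in \S\ref{Pairs}. The theorem is stated and completely proved in
\S\ref{TwoVar}. Explicit series follow in \S\ref{Explicit}, and closing
comments in \S\ref{Conclusion}.

\section{Background}\label{Background}
The letters $p$, $t$, and $M$ denote nonzero bases of modulus less than one.

\begin{definition}
Sequences $(\alpha_n,\beta_n)$ form a \emph{Bailey pair} relative to $(y,t)$
when
\begin{equation}\label{BP}
 \beta_n=\sum_{r=0}^n\frac{\alpha_r}{(t;t)_{n-r}(yt;t)_{n+r}}\qquad(n\geqq0).
\end{equation}
\end{definition}

We abbreviate
\[ \br{A_n}_z:=\sum_{n\geqq0}\frac{(z;p)_n}{(p;p)_n}\,A_n . \]

\begin{lemma}[The cancellation rule]
For absolutely summable sequences $A_n$ and $B_n$,
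\begin{equation}\label{rule}
 \br{(1-zp^n)A_n+(1-p^n)B_n}_z=(1-z)\br{A_n+B_{n+1}}_{zp}.
\end{equation}
In particular, $z=0$ and $A_n=p^nB_n$ give
\begin{equation}\label{rule0}
 \sum_{n\geqq0}\frac{B_n}{(p;p)_n}=\sum_{n\geqq0}\frac{p^nB_n+B_{n+1}}{(p;p)_n}.
\end{equation}
\end{lemma}
\begin{proof}
In the terms containing $B_n$, cancel $1-p^n$ and replace $n$ by $n+1$. Then use
$(z;p)_n(1-zp^n)=(z;p)_{n+1}=(1-z)(zp;p)_n$.
\end{proof}

\begin{corollary}[Weak form of Bailey's lemma]\label{weak}
If \eqref{BP} holds and $\sum_r|y^rt^{r^2}\alpha_r|<\infty$, then
\begin{equation}\label{WBL}
 (yt;t)_\infty\sum_{n\geqq0}y^nt^{n^2}\beta_n=\sum_{r\geqq0}y^rt^{r^2}\alpha_r .
\end{equation}
\end{corollary}
\begin{proof}
Let $B_m(y)=y^mt^{m^2}(yt^{m+1};t)_\infty$ and $V(y)=\sum_m B_m(y)/(t;t)_m$.
Since $t^mB_m(y)+B_{m+1}(y)=B_m(yt)$, formula~\eqref{rule0} gives
$V(y)=V(yt)=\cdots=V(0)=1$. This is Cauchy's sum. Now insert \eqref{BP} on
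the left of \eqref{WBL} and put $n=r+m$. The double series converges
absolutely, and the coefficient of $\alpha_r$ is $y^rt^{r^2}V(yt^{2r})$.
\end{proof}

The one result we quote is Jacobi's triple product
identity~\cite[Theorem 2.8]{AndrewsTop}: for $\xi\ne0$,
\begin{equation}\label{JTP}
 \sum_{n\in\mathbb Z}(-1)^nM^{\binom{n+1}2}\xi^{-n}=(\xi,M/\xi,M;M)_\infty .
\end{equation}

\section{The Three Bailey Pairs and a General $q$-Difference Equation}
\label{Pairs}
\subsection{Definitions}
Fix positive integers $d,e,k$, and put
\[ K:=d(e-1)+k,\qquad y:=x^e,\qquad z:=x^s, \]
where $s$ and the other data for the standard (S), Euler (E), and
Jackson-Slater (JS) families are as follows. The last two columns will
describe the infinite products.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|ccccc|cc|}\hline
 & s & t & p & a & \kappa & \xi & M\\ \hline
 \text{S} & 1 & q^{e} & q^{d} & 0 & K & q^{di} & q^{d(2K+1)}\\
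 \text{E} & 2 & q^{e} & q^{2d} & 0 & (K-1)/2 & q^{di} & q^{2dK}\\
 \text{JS} & 1 & q^{2e} & q^{2d} & q^{-d} & K & -q^{d(2i-1)} & q^{4dK}\\ \hline
\end{array}
\]
In family E, half-integral powers are formed from $z^{1/2}=x$ and
$p^{1/2}=q^d$. All our identities are between meromorphic functions of $x$,
so we may take $x$ generic and fill in removable singularities by continuity.

\begin{definition}[The multiparameter Bailey pairs]\label{pairs}
Let $\alpha_m=0$ when $d\nmid m$, and let
\begin{align*}
 \text{S:}\quad \alpha_{dn}&=(xq^{dn})^{(k-d)n}\,\frac{1-xq^{2dn}}{1-x}\,
   \frac{(x;q^d)_n}{(q^d;q^d)_n}\,(-1)^nq^{d\binom n2},\\
 \text{E:}\quad \alpha_{dn}&=(xq^{dn})^{(k-d)n}\,\frac{1-xq^{2dn}}{1-x}\,
   \frac{(x^2;q^{2d})_n}{(q^{2d};q^{2d})_n}\,(-x)^{-n},\\
 \text{JS:}\quad \alpha_{dn}&=(xq^{2dn})^{(k-d)n}\,\frac{1-xq^{4dn}}{1-x}\,
   \frac{(x;q^{2d})_n}{(q^{2d};q^{2d})_n}\,
   \frac{q^{-dn}(q^d;q^{2d})_n}{(xq^d;q^{2d})_n}.
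\end{align*}
In each case $\beta_n=\beta_n^{(d,e,k)}$ is given by \eqref{BP}.
\end{definition}

These are Sills' $\alpha^{(d,e,k)}_{dn}(x^e,q^e)$,
$\widetilde\alpha^{(d,e,k)}_{dn}(x^e,q^e)$, and
$\bar\alpha^{(d,e,k)}_{dn}(x^e,q^{2e})$, written out.

\begin{definition}
With $a^n(a^{-1};p)_n$ understood as $\prod_{l=0}^{n-1}(a-p^l)$, put
\begin{equation}\label{wspecial}
 w_n(z):=z^{\kappa n}p^{\kappa n^2}\,\frac{a^n(a^{-1};p)_n}{(azp;p)_n}.
\end{equation}
Andrews' series are
\begin{align}
 H_{\kappa,j}(a;z;p)&:=\frac{(azp;p)_\infty}{(z;p)_\infty}
   \br{p^n\bigl(p^{-nj}-(zp^n)^j\bigr)w_n(z)}_z,\label{H}\\
 J_{\kappa,j}(a;z;p)&:=H_{\kappa,j}(a;zp;p)-azp\,H_{\kappa,j-1}(a;zp;p),\label{J}
\end{align}
and Sills' functions $Q_i^{(d,e,k)}$, $\widetilde Q_i^{(d,e,k)}$,
$\bar Q_i^{(d,e,k)}$ are the three cases of
\begin{equation}\label{Q}
 Q_i(x):=\frac{(zp;p)_\infty}{(yt;t)_\infty(azp;p)_\infty}\,
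 J_{\kappa,i/s}(a;z;p)\qquad(i\in\mathbb Z).
\end{equation}
\end{definition}

No property of $H$ or $J$ will be assumed. They serve only to state the
theorem in its original form.

\subsection{The $q$-Difference Equation}
The weight \eqref{wspecial} is the case $g(u)=u^{-\kappa}(1-au)$ of
\begin{equation}\label{w}
 w_n(z)=(-1)^np^{\binom n2}\prod_{l=1}^n\frac{g(p^{1-l})}{g(zp^l)}.
\end{equation}
For the moment we leave $g$ unspecified. Put $u_n:=p^{-n}$ and
$v_n:=zp^{n+1}$, so that $u_nv_n=zp$, and for a function $f$ of $u$ define
\begin{equation}\label{R}
 R_z[f]:=\br{p^nf(u_n)w_n(z)+f(v_n)w_{n+1}(z)}_{zp}.
\end{equation}
To ensure absolute convergence, we assume that $f$ and $g$ are Laurent
polynomials in $u^{1/2}$ and that the weights are $O(C^n|p|^{n^2/2})$ for
some $C$. The bound holds for \eqref{wspecial}, since either $\kappa\geqq1$, or
$a=0$ and $\kappa\geqq0$.

\begin{lemma}\label{key}
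For any such $f$ and $g$,
\begin{align}
 (1-z)R_z[f]&=\br{\bigl((1-zp^n)p^nf(p^{-n})+(1-p^n)f(zp^n)\bigr)w_n(z)}_z,
   \label{A}\\
 g(zp)R_z[f]&=\br{p^n\bigl(f(u_n)g(v_n)-f(v_n)g(u_n)\bigr)w_n(zp)}_{zp},
   \label{B}\\
 g(zp)R_z[(u-1)f(u)]&=(1-zp)\,R_{zp}[g(u)f(zp/u)].\label{C}
\end{align}
\end{lemma}
\begin{proof}
Formula \eqref{A} is the cancellation rule. Inspection of the product
\eqref{w} shows that
\begin{equation}\label{shift}
 g(zp)w_n(z)=g(v_n)w_n(zp),\qquad g(zp)w_{n+1}(z)=-p^ng(u_n)w_n(zp),
\end{equation}
which gives \eqref{B}. By \eqref{rule} and then \eqref{shift}, the left side
of \eqref{C} equals
\begin{align*}
 &g(zp)\br{(1-p^n)f(u_n)w_n(z)-(1-zp^{n+1})f(v_n)w_{n+1}(z)}_{zp}\\
 &\quad=(1-zp)\,g(zp)\br{f(u_{n+1})w_{n+1}(z)-f(v_n)w_{n+1}(z)}_{zp^2}\\
 &\quad=(1-zp)\br{g(v_{n+1})f(u_{n+1})w_{n+1}(zp)+p^ng(u_n)f(v_n)w_n(zp)}_{zp^2}.
\end{align*}
This is the right side, because $u_{n+1}=zp/v_{n+1}$ and $v_n=zp/u_n$.
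\end{proof}

\section{The Two-Variable Identities and Their Products}\label{TwoVar}

\begin{theorem}[Sills]\label{main}
The following hold in each of the three families, for all positive integers
$d,e,k$ and every integer $i$.
\begin{enumerate}
\item[(a)] The series formed from the Bailey pair is $Q_K$:
\[
 \sum_{n\geqq0}y^nt^{n^2}\beta_n
 =\frac{(z;p)_\infty\,H_{\kappa,1/s}(a;z;p)}{(1-x)(yt;t)_\infty(azp;p)_\infty}
 =Q_K(x).
\]
\item[(b)] With $x'=xp^{1/s}$,
\[
 Q_i(x)=Q_{i-s}(x)+\frac{(1-zp)(zp)^{i/s-1}}{(1-azp)(yt;t)_d}
 \bigl(Q_{K-i+1}(x')-aQ_{K-i+2}(x')\bigr).
\]
\item[(c)] We have $Q_0=aQ_1$. If $s=1$ then $Q_{K+1}=Q_K$, and if $s=2$ then
$Q_{-1}(x)=-Q_1(x)/(xq^d)$. If $\kappa>0$ and $i\geqq1$, then $Q_i(0)=1$.
\item[(d)] $Q_i(1)=(\xi,M/\xi,M;M)_\infty/(t;t)_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $g(u)=u^{-\kappa}(1-au)$ and write $j=i/s$. If $f(u)=u^{j-\kappa}$ and
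$uv=zp$, then
\[
 f(u)g(v)-f(v)g(u)=(zp)^{-\kappa}\bigl((u^j-v^j)-azp(u^{j-1}-v^{j-1})\bigr).
\]
This is the combination occurring in \eqref{H} and \eqref{J}, so \eqref{B}
says that
\begin{equation}\label{QR}
 (yt;t)_\infty\,Q_i(x)=R_z[u^{j-\kappa}].
\end{equation}

(a) Let $\theta=1-1/s$, so that $K/s-\kappa=\theta$, and let
$h_n=p^{\theta n}(1-xp^{2n/s})$. Multiplication by $y^{dn}t^{d^2n^2}$ changes
$k-d$ to $K$ in Definition~\ref{pairs}. Comparison with \eqref{wspecial}
therefore gives
\[
 y^{dn}t^{d^2n^2}\alpha_{dn}=\frac{(z;p)_n}{(p;p)_n}\,\frac{h_nw_n(z)}{1-x};
\]
in family E one uses $p^{n/2}w_n(z)=(xq^{dn})^{Kn}(-x)^{-n}$. By \eqref{WBL},
\[
 (yt;t)_\infty\sum_{n\geqq0}y^nt^{n^2}\beta_n=\frac{\br{h_nw_n(z)}_z}{1-x},
\]
which is the first equality in (a). Next,
\begin{equation}\label{split}
 (1-zp^n)p^{(1-\eta)n}+(1-p^n)(zp^n)^\eta=
 \begin{cases}
  1-zp^{2n}&\text{if $\eta=0$ or $1$},\\
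  (1+z^{1/2})\,p^{n/2}(1-z^{1/2}p^n)&\text{if $\eta=\frac12$}.
 \end{cases}
\end{equation}
For $\eta=\theta$ this is $h_n(1-z)/(1-x)$. Hence \eqref{A} gives
$R_z[u^\theta]=\br{h_nw_n(z)}_z/(1-x)$, and \eqref{QR} gives the second
equality.

(b) Put $f(u)=u^{j-1-\kappa}$ in \eqref{C}:
\[
 R_z[u^{j-\kappa}]-R_z[u^{j-1-\kappa}]
 =\frac{(1-zp)(zp)^{j-1}}{1-azp}\,R_{zp}[u^{1-j}-au^{2-j}].
\]
Now apply \eqref{QR}. Here $s(\kappa+1-j)=K-i+1$, the term in $a$ is present
only when $s=1$, and $x\mapsto x'$ sends $(z,y)$ to $(zp,yt^d)$.

(c) By \eqref{B}, $R_z[g\phi]=0$ whenever $\phi(u)=\phi(zp/u)$. The choices
$\phi=1$ and $\phi=u^{1/2}+(zp/u)^{1/2}$ give the formulas for $Q_0$ and
$Q_{-1}$. By \eqref{A} and \eqref{split}, $R_z[u]=R_z[1]$, which for $s=1$ is
$Q_{K+1}=Q_K$. If $\kappa>0$, then $w_n(0)=0$ for $n\geqq1$, and
\eqref{H}--\eqref{Q} give $Q_i(0)=1$ for $i\geqq1$.

(d) At $x=1$ the bracket in \eqref{R} is an ordinary sum. We have
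$w_n(1)=(-1)^np^{\kappa n^2+\binom n2}$ in families S and E, and
$w_n(1)=p^{\kappa n^2-n/2}$ in family JS. Both expressions satisfy
$w_{-n}(1)=p^nw_n(1)$. Thus the second term in \eqref{R} is the first with $n$
replaced by $-n-1$, and
\[
 (t;t)_\infty Q_i(1)=\sum_{n\in\mathbb Z}p^{(\kappa+1-j)n}w_n(1)
 =\sum_{n\in\mathbb Z}(-1)^nM^{\binom{n+1}2}\xi^{-n}.
\]
Apply \eqref{JTP}.
\end{proof}

\begin{remark}
For $\kappa>0$, parts (b) and (c) determine $Q_1,\dots,Q_K$ as power series in
$x$. Indeed, by (c) the equations with $1\leqq i\leqq s$ take the form
$Q_i(x)=c_i(x)Q_{K+1-i}(x')$ with $c_i(0)=1$. Suppose two solutions agree
below $x^m$, where $m\geqq1$, and their coefficients of $x^m$ differ by
$\delta_i$. Then $\delta_i=p^{m/s}\delta_{K+1-i}$ for $i\leqq s$, and
$\delta_i=\delta_{i-s}$ for $i>s$. Since $|p|<1$, every $\delta_i$ is zero.
\end{remark}

\begin{remark}
Two details in the treatment of family E in~\cite{Sills} need adjustment.
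The condition $\kappa>0$ in (c), which excludes only $e=k=1$ in that family, is
omitted there. It is necessary, since in the excluded case
$Q_1(0)=\sum_{n\geqq0}(-1)^nq^{dn^2}/(q^{2d};q^{2d})_n$. Also, the second
equality of (a) is deduced there from $H_{\kappa,1}=J_{\kappa,\kappa}$,
whereas family E requires $(1+x)H_{\kappa,1/2}=J_{\kappa,\kappa+1/2}$.
The second line of \eqref{split} supplies this.
\end{remark}

\section{Explicit Rogers-Ramanujan-Slater Type Series}\label{Explicit}
To obtain a particular identity from Theorem~\ref{main} one must evaluate
$\beta_n$. In~\cite{Sills} this is referred to the standard
$q$-hypergeometric formulas. We show that the tools above suffice for all
the pairs in Table~1 of that paper and for \eqref{ex1}--\eqref{ex3}.

\subsection{Single Sums}
The next lemma is the classical terminating very-well-poised ${}_6\phi_5$
sum. Its use for evaluating Bailey pairs goes back to~\cite{Bailey}.

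\begin{lemma}\label{cubic}
If $g(u)=(1-au)(1-bu)(1-cu)/u$, with $a,b$ arbitrary and $c=p^N$ for an
integer $N\geqq0$, then
\[
 R_z[1]=\frac{(zp,abzp;p)_N}{(azp,bzp;p)_N}
 =\frac{(zp,abzp,aczp,bczp;p)_\infty}{(azp,bzp,czp,abczp;p)_\infty}.
\]
\end{lemma}
\begin{proof}
Here $w_n=0$ for $n>N$. By \eqref{A} and \eqref{split},
\[ G(z,c):=R_z[1]=R_z[u]=\br{(1-zp^{2n})w_n(z)}_z/(1-z), \]
and $G(z,1)=1$. For $N\geqq1$, use \eqref{B} with $f(u)=1-cu$. Its left side is
$(1-c)g(zp)G(z,c)$, and on its right side
\[
 p^n\bigl(f(u_n)g(v_n)-f(v_n)g(u_n)\bigr)
 =\frac{1-abzp}{zp}\,(1-zp^{2n+1})(1-cu_n)(1-cv_n).
\]
By \eqref{w}, $(1-cu_n)(1-cv_n)w_n(zp)=(1-c)(1-czp)\,w_n(zp)|_{c\to c/p}$.
Therefore
\[ G(z,c)=\frac{(1-zp)(1-abzp)}{(1-azp)(1-bzp)}\,G(zp,c/p), \]
and induction on $N$ finishes the proof.
\end{proof}

For the rest of this subsection take $z=x$, $p=q^d$, and $t=q^e$ in all three
families, replacing $q$ by $q^{1/2}$ in the definition of JS. Let
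$\lambda=0$, $-1/x$, $q^{-d/2}$ for S, E, JS respectively. By
\eqref{wspecial}, Definition~\ref{pairs} reads
\[
 \alpha_{dr}=\frac{(x;p)_r}{(p;p)_r}\,\frac{1-xp^{2r}}{1-x}\,w_r(x)
 \quad\text{for}\quad g(u)=u^{d-k}(1-\lambda u).
\]
The kernel of \eqref{BP} is also a product of ratios. If
$\gamma(u)=\prod_{m=0}^{d-1}(1-t^{n-m}u^e)$, then
\[
 \prod_{l=1}^r\frac{\gamma(p^{1-l})}{\gamma(xp^l)}
 =\frac{(t,yt;t)_n}{(t;t)_{n-dr}(yt;t)_{n+dr}}
\]
for $dr\leqq n$, and the product is zero otherwise. Consequently
\begin{equation}\label{betaR}
 (t,yt;t)_n\,\beta_n=R_x[1]\quad\text{for}\quad
 g(u)=u^{d-k}(1-\lambda u)\gamma(u).
\end{equation}
Now $1-p^{\lfloor n/d\rfloor}u$ divides $\gamma(u)$. So Lemma~\ref{cubic}
evaluates \eqref{betaR} whenever $ug(u)$ is a polynomial of degree at most
three. (A factor $u$ is obtained by letting $b\to\infty$, since the sum is
finite and scaling $g$ does not change $w_n$.) Reading off the linear
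factors, we find
\begin{gather*}
 \beta_n^{(1,1,1)}=\frac{\lambda^n}{(q,\lambda xq;q)_n},\qquad
 \beta_n^{(1,1,2)}=\frac{1}{(q,\lambda xq;q)_n},\\
 \beta_n^{(1,2,2)}=\frac{(-\lambda xq^{n+1};q)_n}
   {(q^2;q^2)_n(\lambda xq;q)_n(-xq;q)_{2n}},\qquad
 \beta_n^{(2,1,3)}=\frac{(\lambda xq;q^2)_n}{(q,\lambda xq;q)_n(xq;q^2)_n}
\end{gather*}
in all three families, and in family S also
\begin{gather*}
 \beta_n^{(1,2,1)}=\frac{(-1)^nq^{n^2}}{(q^2;q^2)_n(-xq;q)_{2n}},\qquad
 \beta_n^{(2,1,2)}=\frac{q^{\binom n2}}{(q;q)_n(xq;q^2)_n},\\
 \beta_n^{(1,3,2)}=\frac{(xq;q)_{3n}}{(q^3;q^3)_n(x^3q^3;q^3)_{2n}},\qquad
 \beta_n^{(3,1,4)}=\frac{(x;q^3)_n}{(q;q)_n(x;q)_{2n}}.
\end{gather*}
These sixteen pairs are all that satisfy the degree condition, and they are
exactly the pairs occurring in Sills' Table~1. (His printed formula for
$\bar\beta_n^{(2,1,3)}$ has an extra factor $1-xq^n$, which the case $n=0$
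shows to be a misprint.)

\subsection{Double Sums}
Parameters can be added to the proof of Corollary~\ref{weak}. Let
$\pi_m=\prod_{l=0}^{m-1}(t^l-b)(t^l-c)$, where $c=0$ or $b=t^N$, and take
$B_m(y)=(yt)^m\pi_m(yt^{m+1};t)_\infty$. Then
\[ t^mB_m(y)+B_{m+1}(y)=bcyt\,B_m(y)+(1-byt)(1-cyt)B_m(yt), \]
so \eqref{rule0} and iteration give $V(y)=(byt,cyt;t)_\infty/(bcyt;t)_\infty$.
Interchanging sums as before, with $(y,b,c)$ replaced by
$(yt^{2r},bt^{-r},ct^{-r})$ in the inner sum, yields Bailey's formula
\begin{equation}\label{BL}
 (yt,bcyt;t)_\infty\sum_{n\geqq0}(yt)^n\pi_n\beta_n
 =\sum_{r\geqq0}(yt)^r\pi_r\,(byt^{r+1},cyt^{r+1};t)_\infty\,\alpha_r
\end{equation}
whenever the double series converges absolutely. The cases $c=0$ with
$b=-t^{-1/2}$ or $b=-1$ are the other two forms of Bailey's lemma used in
Sills' table.

Return now to the notation of \S\ref{Pairs}. Multiplying $\alpha_r$ by
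$y^rt^{r^2}$ raises $k$ by $de$. Hence the terminating cases
$(b,c)=(t^N,0)$ and $(t^N,-t^N)$ of \eqref{BL} say that
\begin{equation}\label{steps}
 \beta_N^{(d,e,k+de)}=\sum_{r=0}^N\frac{y^rt^{r^2}\beta_r^{(d,e,k)}}{(t;t)_{N-r}},
 \qquad
 \beta_N^{(d,2e,k+de)}=\sum_{r=0}^N
   \frac{y^rt^{r^2}\beta_r^{(d,e,k)}}{(-yt;t)_{2N}(t^2;t^2)_{N-r}},
\end{equation}
where $y$ and $t$ belong to $(d,e,k)$. These are a step of the Bailey
chain~\cite{AndrewsChain} and a change of base of the kind studied
in~\cite{BIS}.

At $x=1$, the evaluations above give
$\beta_r^{(2,1,3)}=(-q;q^2)_r/(q;q)_{2r}$ in family E and
$\beta_r^{(1,2,2)}=(-q;q^2)_{2r}/(q^4;q^4)_{2r}$ in family JS. Insert these in
\eqref{steps} and write $N=n+r$. Parts (a) and (d) of Theorem~\ref{main} then
give \eqref{ex1} from the pair $(2,1,5)$ of family E, \eqref{ex2} from the
pair $(1,2,4)$ of family JS, and \eqref{ex3} from the pair $(2,2,5)$ of
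family E.

\section{Conclusion}\label{Conclusion}
Theorem~\ref{main} has been reduced to the cancellation rule and the triple
product identity. The argument also accounts for two features
of~\cite{Sills}. The index $K-i+1$ in the $q$-difference equations comes from
the reflection $u\mapsto zp/u$, and the pairs in the table are those for which
$ug(u)$ in \eqref{betaR} is a polynomial of degree at most three. We have not
repeated the line-by-line matching with Slater's list, the remaining double
sums, or the partition interpretations, which are applications of the theorem.

Since Lemma~\ref{key} does not depend on the form of $g$, one may ask whether
other choices lead to the identities in Slater's list that lie outside
Sills' scheme, particularly those involving the quintuple product.

\end{document}
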